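\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{noitemsep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{Assump}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{nota}{Convention}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cle}{\preccurlyeq}

\begin{document}

\title{Quasi-Isometry Invariant Splittings along Coarse Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue, in every dimension, of the splitting theorems of Stallings and Papasoglu. Let $G$ be virtually of type $FP$ over $\mathbb F_2$, with $H^j(G;\mathbb F_2G)=0$ for $j\le n$. If a coarse $PD_n$ subspace, for instance a coarsely embedded $\mathbb R^n$, coarsely separates $G$, then $G$ is virtually a $PD_{n+1}$ group or splits over a subgroup of virtual cohomological dimension $n$. Margolis obtained a splitting when there are at least three complementary components; we settle the case of two. The proof produces quasi-isometry invariant subgroups that play the role of the hanging vertex groups of a JSJ decomposition. For right-angled Coxeter groups of any dimension we describe them in terms of the defining graph. For $n=1$ we also replace finite presentability in Papasoglu's theorem by a condition that holds for all one-ended finitely generated linear groups in characteristic zero.
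\end{abstract}

\noindent{\it Keywords:} Quasi-isometry, Coarse separation, JSJ splitting, Poincar\'e duality, Coxeter groups

\section{Introduction}

This paper shows that splittings along hypersurfaces of any dimension can be detected in the large-scale geometry of a group. By a \emph{coarse hypersurface of dimension $n$} we mean a coarse $PD_n$ subspace (Definition \ref{def:hyp}). Examples are the image of a coarse embedding of $\mathbb R^n$ or $\mathbb H^n$, and a subgroup that is the fundamental group of a closed aspherical $n$-manifold. Cohomology and finiteness properties are taken over $k=\mathbb F_2$, and $n\geq1$.

\begin{thm}\textup{[cf.\ Theorem \ref{thm:main}]}\label{intro:main}
Let $G$ be virtually of type $FP$, with $H^j(G;kG)=0$ for all $j\le n$. If a coarse hypersurface of dimension $n$ coarsely separates $G$, then either $G$ is virtually a $PD_{n+1}$ group, or $G$ splits over a subgroup of virtual cohomological dimension $n$.
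\end{thm}

For $n=1$ the vanishing hypothesis says that $G$ is one-ended. For $n=2$ it adds a homological form of simple connectivity at infinity. The exception is necessary: the fundamental group of a closed non-Haken hyperbolic $3$-manifold is coarsely separated by a plane and does not split.

The proof assigns to a separating hypersurface a non-zero class in $H^{n+1}(G;kG)$. We call the stabilizer of this class the \emph{region} of the hypersurface. For a curve in the interior of a hanging surface of a JSJ decomposition, one should think of the region as the group of that surface. Regions give the following invariance statement.

\begin{thm}\textup{[cf.\ Theorem \ref{thm:qi} and Proposition \ref{prop:vertex}]}\label{intro:qi}
Let $G$ be as in Theorem \ref{intro:main} and not virtually a $PD_{n+1}$ group. Suppose that $G$ splits over a virtually $PD_n$ subgroup $C$, with region $S$. Let $f\colon G\to H$ be a quasi-isometry to any finitely generated group.
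\begin{enumerate}[label=(\alph*)]
\item The set $f(S)$ is at finite Hausdorff distance from a subgroup $S'$ of infinite index, and $H$ splits over a subgroup virtually contained in $S'$.
\item If $S$ lies coarsely on one side of $C$, then $H$ splits over a subgroup at finite Hausdorff distance from $f(C)$. This is the case if $H^n(A;kA)=0$ for one vertex group $A$ of the splitting.
\end{enumerate}
\end{thm}

In particular, in case (b) a splitting of $G$ over $\Z^n$ forces a splitting of $H$ over a virtually $\Z^n$ subgroup.

For a right-angled Coxeter group (RACG) $W_L$ with nerve $L$, the clique complex of the defining graph, regions are special subgroups.

\begin{thm}\textup{[cf.\ Theorem \ref{thm:racg}]}\label{intro:racg}
Suppose that $H^j(W_L;kW_L)=0$ for $j\le n$, and that $L=L_1\cup L_2$ is a union of proper full subcomplexes meeting in an $(n-1)$-sphere $\Lambda$. Then the region of $W_\Lambda$ is generated by the vertices of $\Lambda$ and those vertices $s\in L_i\setminus\Lambda$, $i=1,2$, for which $\Lambda$ does not bound in $L_i-s$. If all these vertices lie in the same $L_i$, then every finitely generated group quasi-isometric to $W_L$ splits over a subgroup quasi-isometric to $W_\Lambda$.
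\end{thm}

The method gives something new for $n=1$ as well, where the known theorems need finiteness hypotheses. A group is \emph{one-ended at finite scale} if its one-endedness is already enforced on cocycles by finitely many relations (Definition \ref{def:scale}). This holds for every one-ended finitely generated group that is finitely presented, or linear in characteristic zero, or locally indicable.

\begin{thm}\textup{[cf.\ Theorem \ref{thm:fg}]}\label{intro:fg}
Let $G$ be finitely generated, one-ended at finite scale and not virtually a surface group. If $G$ splits over a two-ended subgroup, then so does every finitely generated group quasi-isometric to $G$. If $G$ is not a torsion group, then $G$ splits over a two-ended subgroup if and only if a quasi-line coarsely separates it.
\end{thm}

Two problems are left open. Outside case (b) of Theorem \ref{intro:qi} we do not show that the edge group is again a Poincar\'e duality group, so we do not settle the invariance of splittings over $\Z^n$ in general. We also do not know whether the first assertion of Theorem \ref{intro:fg} holds for all one-ended finitely generated groups. The second does not, as the lamplighter group shows \cite{Pap12}.

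\subsection{Background}

By Stallings' theorem \cite{Sta}, a finitely generated group splits over a finite subgroup exactly when a bounded set coarsely separates it. Papasoglu \cite{Pap05} proved the next case: a one-ended finitely presented group that is not virtually a surface group splits over a two-ended subgroup exactly when a quasi-line coarsely separates it. For hyperbolic groups this is due to Bowditch \cite{Bow98}. These results make the JSJ tree of cylinders a quasi-isometry (QI) invariant. They underlie the structure invariant of Cashen and Martin \cite{CM} and the classifications of RACGs by Dani and Thomas \cite{DT} and Edletzberger \cite{Edl}. That programme says nothing about a group with no two-ended splitting. To continue it one needs invariance of splittings over larger subgroups. Papasoglu raised the case of $\Z^n$, as well as the problem of removing finite presentability.

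Higher-dimensional invariance theorems were proved by Kapovich and Leeb for Haken manifolds \cite{KL}, and by Mosher, Sageev and Whyte \cite{MSW} and Papasoglu \cite{Pap07} under strong hypotheses on the vertex groups, typically coarse Poincar\'e duality. Recent work within right-angled classes includes \cite{BGT} and \cite{Mu}.

The closest result to ours is due to Margolis \cite{Mar}. He shows that a coarse $PD_n$ subspace with \emph{three} essential complementary components is close to a subgroup, and that the group splits. We use his theorem for that case. With two components the hypersurface need not be close to any subgroup, as a generic geodesic in a surface shows, and the splitting has to be found elsewhere. Our contribution is to find it.

Several of our tools come from earlier work. The controlled chain complexes are those of Kapovich and Kleiner \cite{KK}. The idea of moving a cohomology class around the group is Kleiner's notion of a \emph{mobility set}, which is presented and used in \cite{Mar}. Building a tree from a betweenness relation follows Bowditch \cite{Bow99}. The link between invariant classes in $H^2$ and two-ended subgroups goes back to Farrell \cite{Far74} and Bowditch \cite{Bow04}.

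\subsection{Outline}

Section \ref{sec:prelim} fixes notation and recalls controlled complexes. Theorem \ref{intro:main} is proved in Section \ref{sec:split}, in three steps:
\begin{itemize}
\item Section \ref{sec:class} defines the class of a separating hypersurface and shows that it is non-zero.
\item Section \ref{sec:region} shows that no other coset of the region crosses the hypersurface, and bounds the dimension of the region.
\item Section \ref{sec:tree} arranges the cosets of the region in a tree.
\end{itemize}
Section \ref{sec:qi} contains the proofs of Theorems \ref{intro:qi} and \ref{intro:racg}. Section \ref{sec:fg} proves Theorem \ref{intro:fg} and depends only on Section \ref{sec:walls}.

\section{Preliminaries}\label{sec:prelim}

All ambient groups are finitely generated and carry a word metric. The Cayley graph has one edge $(g,gt)$ for each element $g$ and generator $t$. Splittings are non-trivial amalgams or HNN extensions.

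\subsection{Walls}\label{sec:walls}

We write $A\cle B$ if $A$ lies in a neighborhood $N_r(B)$, and $A\approx B$ if $A\cle B\cle A$. For $U\subseteq G$, let $U^c$ be the complement and let $\partial U$ be the set of endpoints of edges joining $U$ to $U^c$.

\begin{defin}
A set $U\subseteq G$ is a \emph{cut along} $W\subseteq G$ if $\partial U\cle W$. It is a \emph{wall along} $W$ if, in addition, neither $U\cle W$ nor $U^c\cle W$. The \emph{sides} of the wall are $U$ and $U^c$. We say that $W$ \emph{coarsely separates} $G$ if there is a wall along $W$.
\end{defin}

We use the following elementary facts without comment.
\begin{itemize}
\item $N_r(U)\cap N_r(U^c)\subseteq N_r(\partial U)$.
\item Each side of a wall contains arbitrarily large balls. A neighborhood of a subgroup of infinite index does not.
\item For subgroups $A,B$ we have $N_r(A)\cap N_r(B)\cle A\cap B$.
\item Let $G$ act minimally and without inversions on a tree, let $v$ be a vertex and let $e$ be an edge. The set of $g$ such that $gv$ lies on a given side of $e$ is a wall along $G_e$, and its boundary is $\approx G_e$.
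\end{itemize}

\subsection{Controlled complexes}

\begin{nota}
Until the end of Section \ref{sec:qi}, coefficients are in $k=\mathbb F_2$.
\end{nota}

A \emph{complex over} $Y\subseteq G$ is an augmented chain complex $E_*$ of vector spaces with chosen bases. The basis elements are called \emph{cells}, and each has a position in $Y$. We require that in each degree the number of cells at a point is uniformly bounded, that the $0$-cells are coarsely dense in $Y$ and have augmentation $1$, and that $\partial$ is controlled. Here a linear map is \emph{controlled} if, in each degree, it sends every cell to a chain supported within bounded distance of that cell.

The complex is \emph{uniformly acyclic} if for all $j$ and $r$ there is $R$ such that every reduced $j$-cycle supported in a ball $B(y,r)$ bounds in $B(y,R)$. A cochain is any function on cells, and it is \emph{finite} if it has finite support. The finite cochains form a complex $E_c^*$, with cohomology $H_c^*(E)$. Controlled maps extend to infinite sums of cells.

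If $G$ is of type $FP_\infty$, let $F$ be a resolution of $k$ by finitely generated free $kG$-modules which in degrees $0$ and $1$ is the chain complex of the Cayley graph. It is a complex over $G$. As $k$ is finite, there are only finitely many chains or cochains of a given degree and diameter up to translation. Hence $F$ is uniformly acyclic. We have $H_c^*(F)=H^*(G;kG)$.

The next lemma is the usual acyclic models argument, see \cite{KK,Mar}. One defines each map cell by cell, filling the cycle already constructed on the boundary.

\begin{lem}\label{lem:compare}
Let $f\colon G\to H$ be a QI and let $F$ and $F'$ be uniformly acyclic complexes over $G$ and $H$. There is an augmentation-preserving chain map $F\to F'$ that sends each cell to within bounded distance, in each degree, of the image of its position. It is unique up to controlled homotopy and induces an isomorphism $f^*\colon H_c^*(F')\to H_c^*(F)$.
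\end{lem}

Thus $H^*(G;kG)$, with its $G$-action, can be computed from any uniformly acyclic complex over $G$. Being of type $FP_\infty$ is also a QI-invariant \cite{Alo}.

For $\alpha\in H^j(G;kG)$, let $\Mob_R(\alpha)$ be the set of $g\in G$ such that $\alpha$ has a representative supported in $B(g,R)$. The following observation is due to Kleiner, cf.\ \cite{Mar}.

\begin{lem}\label{lem:mob}
Let $G$ be of type $FP_\infty$.
\begin{enumerate}[label=(\alph*)]
\item For each $\alpha\in H^j(G;kG)$ and all large $R$ we have $\Mob_R(\alpha)\approx\Stab(\alpha)$.
\item If $f\colon G\to H$ is a QI and $\alpha'\in H^j(H;kH)$, then $f(\Stab(f^*\alpha'))\approx\Stab(\alpha')$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $R$ the set $\Mob_R(\alpha)$ contains $\Stab(\alpha)$. As $g$ ranges over $\Mob_R(\alpha)$, the class $g^{-1}\alpha$ takes finitely many values. So $\Mob_R(\alpha)$ lies in finitely many cosets $\Stab(\alpha)g_i$, which proves (a). Pulling back takes a representative near $f(g)$ to a representative near $g$, and the same holds for a quasi-inverse of $f$. Hence (b) follows from (a).
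\end{proof}

\subsection{Coarse hypersurfaces}

\begin{defin}\label{def:hyp}
A subset $W\subseteq G$ is a \emph{coarse hypersurface of dimension $n$} if it is a coarse $PD_n$ subspace in the sense of \cite{KK,Mar}. That is, it carries a uniformly acyclic complex $E$ and a chain homotopy equivalence $\Delta\colon E_*\to E_c^{n-*}$ such that $\Delta$, its homotopy inverse and the homotopies are controlled.
\end{defin}

The image of a coarse hypersurface under a QI is again one. We need two consequences of the definition. First, $H^n_c(E)=k$, generated by $\Delta(w)$ for any $0$-cell $w$. Second, there is an infinite $n$-cycle $[W]$ such that $\Delta[W]$ is the constant $0$-cochain $1$.

\begin{Assump}
In Sections \ref{sec:split} and \ref{sec:qi}, the group $G$ is of type $FP_\infty$ and $H^j(G;kG)=0$ for all $j\le n$. All coarse hypersurfaces have dimension $n$.
\end{Assump}

By Lemma \ref{lem:compare}, this assumption passes to every group quasi-isometric to $G$.

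\section{The splitting determined by a wall}\label{sec:split}

Throughout this section, $W\subseteq G$ is a coarse hypersurface with complex $E$, and $U$ is a cut along $W$.

\subsection{The class of a wall}\label{sec:class}

Filling cycles cell by cell gives augmentation-preserving chain maps $\iota\colon E\to F$ and $\pi\colon F\to E$, and a homotopy $h$ with
\[
\mathrm{id}+\iota\pi=\partial h+h\partial .
\]
The map $\iota$ is controlled. The map $\pi$ sends a vertex to a nearest $0$-cell of $E$. Both $\pi$ and $h$ are controlled on each neighborhood of $W$.

For a cochain $\eta$ on $F$, let $U\eta$ be the cochain that equals $\eta$ on cells positioned in $U$ and vanishes elsewhere. Put
\[
\nabla\eta=\delta(U\eta)+U\delta\eta .
\]
The operator $\nabla$ is controlled and commutes with $\delta$. The cochain $\nabla\eta$ is supported near $\partial U$ and depends only on the values of $\eta$ near $\partial U$. Hence $\nabla\pi^*\colon E_c^*\to F_c^{*+1}$ is a controlled chain map.

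\begin{defin}
The \emph{class} $\beta_U\in H^{n+1}(G;kG)$ of the cut $U$ is the image under $\nabla\pi^*$ of the generator of $H^n_c(E)$.
\end{defin}

The class is additive in the indicator function of $U$. It vanishes for $U=G$. It also vanishes if $U\cle W$, because then $U\pi^*\varphi$ is finite for every finite $\varphi$. So $\beta_{U^c}=\beta_U$, and $\beta_U$ does not change when $U$ is altered within a neighborhood of $W$.

\begin{lem}\label{lem:degree}
There is $r_0$ with the following property. Let $\psi$ be an $n$-cochain on $F$ such that, on the cells in $N_{r_0}(W)$, the cochain $\psi$ has finite support and $\delta\psi$ vanishes. Then $\iota^*\psi$ and $\nabla\psi$ are finite cocycles, and
\[
[\nabla\psi]=\deg(\psi)\,\beta_U,\qquad\text{where }\deg(\psi)=[\iota^*\psi]\in H^n_c(E)=k .
\]
\end{lem}

\begin{proof}
Choose $r_0$ so large that, in degrees up to $n+1$, the set $N_{r_0}(W)$ contains the image of $\iota$, the cells on which $\nabla$ depends, and the images of those cells under $h$. The first assertion follows. We have
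\[
\psi+\pi^*\iota^*\psi=\delta h^*\psi+h^*\delta\psi .
\]
Near $\partial U$ the last term vanishes and $h^*\psi$ has finite support. Applying $\nabla$ gives $\nabla\psi+\nabla\pi^*\iota^*\psi=\delta(\nabla h^*\psi)$, and $\nabla h^*\psi$ is finite.
\end{proof}

\begin{lem}\label{lem:nonzero}
If $U$ is a wall, then $\beta_U\neq0$ and $W\approx\partial U$.
\end{lem}

\begin{proof}
Consider the controlled chain map $D=\nabla\pi^*\Delta\colon E_j\to F_c^{n+1-j}$, and suppose that $\beta_U=0$. We construct controlled maps $K\colon E_j\to F_c^{n-j}$, for $0\le j\le n$, with $D=\delta K+K\partial$.

Let $\sigma$ be a $j$-cell, and assume that $K$ is defined in lower degrees. Then $D\sigma+K\partial\sigma$ is a cocycle of degree $n+1-j$ supported uniformly near $\sigma$. It is the coboundary of a finite cochain: for $j=0$ because $\beta_U=0$, and for $j\geq1$ by the Standing Assumption. Only finitely many such cocycles occur up to translation. So we can choose a primitive $K\sigma$ supported uniformly near $\sigma$.

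Now apply the identity to $[W]$. We get
\[
\delta K[W]=D[W]=\nabla 1=\delta 1_U .
\]
Hence $1_U+K[W]$ is constant. Since $K[W]$ is supported near $W$, either $U\cle W$ or $U^c\cle W$. This contradiction shows that $\beta_U\ne0$.

For each $0$-cell $w$, the cocycle $Dw$ represents $\beta_U$ and is therefore non-zero. It is supported uniformly near both $w$ and $\partial U$. Thus $W\cle\partial U$.
\end{proof}

\begin{lem}\label{lem:natural}
Let $U$ be a wall along $W$, let $f\colon G'\to G$ be a QI, and let $W'\subseteq G'$ be a coarse hypersurface with $f(W')\approx W$. Then $U'=f^{-1}(U)$ is a wall along $W'$, and $f^*\beta_U=\beta_{U'}$.
\end{lem}

\begin{proof}
It is clear that $U'$ is a wall. Let $\psi=\pi^*\varphi$, where $\varphi$ generates $H_c^n(E)$, so that $\beta_U=[\delta(U\psi)]$. The cocycle $f^*\psi$ has finite support on each neighborhood of $W'$. The cochain $f^*(U\psi)+U'f^*\psi$ is supported near $\partial U'$, so it is finite. By Lemma \ref{lem:degree},
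\[
f^*\beta_U=[\delta(U'f^*\psi)]=\deg(f^*\psi)\,\beta_{U'} .
\]
The left side is non-zero, so the degree is $1$.
\end{proof}

Take $f$ to be the identity and recall that $W\approx\partial U$. We see that the class of a wall depends only on the set $U$, and not on $W$, on $E$ or on the complex chosen over $G$. In particular $\beta_{gU}=g\beta_U$ for all $g\in G$.

\subsection{Regions}\label{sec:region}

From now on $U$ is a wall and $\beta=\beta_U$.

\begin{defin}
The \emph{region} of $U$ is the subgroup $S=\Stab(\beta)$. The wall is \emph{peripheral} if $S\cle U$ or $S\cle U^c$.
\end{defin}

The class $\beta$ has a representative uniformly near each point of $W$. So Lemma \ref{lem:mob} gives
\begin{equation}\label{eq:WS}
W\cle S .
\end{equation}
The next lemma is the key to the construction.

\begin{lem}\label{lem:cross}
There is $\rho$ such that no coset $gS\neq S$ meets both $U\setminus N_\rho(W)$ and $U^c\setminus N_\rho(W)$. In particular, either $S=G$ or $S$ has infinite index.
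\end{lem}

\begin{proof}
Let $b$ be a finite cocycle representing $\beta$, supported in $B(1,R)$. Suppose that $x,y\in gS$ lie in $U$ and $U^c$ respectively, at distance more than $\rho$ from $W$. Both $xb$ and $yb$ represent $g\beta$. So $xb+yb=\delta\psi$ for a finite cochain $\psi$.

If $\rho$ is large in terms of $R$ and $r_0$, then $\delta\psi$ vanishes on $N_{r_0}(W)$ and $U\delta\psi=xb$. Thus $\nabla\psi=\delta(U\psi)+xb$, and Lemma \ref{lem:degree} gives $g\beta=\deg(\psi)\beta$. As $g\beta\neq0$, we conclude that $g\in S$.

If $S$ has finite index, then every coset is coarsely dense in $G$, so $S$ is the only coset.
\end{proof}

\begin{lem}\label{lem:dim}
\begin{enumerate}[label=(\alph*)]
\item If $S\ne G$, then every subgroup of $S$ of finite cohomological dimension has dimension at most $n$.
\item If $G$ splits over a subgroup $P$, then $\cd P\geq n$.
\end{enumerate}
\end{lem}

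\begin{proof}
(a) Put $M=F_c^{n+1}/\delta F_c^n$. The Standing Assumption makes
\[
0\to F_c^0\to F_c^1\to\dots\to F_c^{n+1}\to M\to0
\]
a free resolution over $kS$. We claim that $\delta\colon F_c^0\to F_c^1$ splits over $kS$.

The quotient of the Cayley graph by $S$ is infinite, connected and locally finite. For each finite subgraph, all but finitely many vertices lie in infinite components of its complement. So we can choose an embedded ray from each vertex in such a way that every edge lies on only finitely many of the rays. Lift the rays $S$-equivariantly. Send a finite $1$-cochain to the function whose value at $x$ is the sum of the cochain along the ray from $x$. This function has finite support, and the resulting map is a $kS$-linear left inverse of $\delta$.

Hence $M$ has projective dimension at most $n$ over $kS$, and so over every subgroup $S_1\le S$. It contains the trivial module $k\beta$. If $d=\cd S_1$ is finite, then $\Ext^{d+1}_{kS_1}$ vanishes identically. So $\Ext^d_{kS_1}(M,N)\to\Ext^d_{kS_1}(k,N)$ is onto for every $N$. This forces $d\le n$.

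(b) Suppose that $\cd P<n$. By induction of modules, $k[G/P]$ has a projective $kG$-resolution of length less than $n$. As $G$ is of type $FP_\infty$, the cohomology of $G$ with projective coefficients vanishes in degrees up to $n$. Dimension shifting gives $H^1(G;k[G/P])=0$. Now let $v$ be a vertex of the Bass--Serre tree. The derivation sending $g$ to the sum of the edges of $[v,gv]$ has values with unbounded support size, so it is not inner. This is a contradiction.
\end{proof}

\subsection{The tree}\label{sec:tree}

We call $W$ \emph{two-sided} if every wall along $W$ agrees with $U$ or with $U^c$ outside some neighborhood of $W$. In this case all walls along $W$ have class $\beta$.

\begin{prop}\label{prop:tree}
Suppose that $W$ is two-sided and $S\ne G$. Then $G$ splits over a subgroup of $S$. If $U$ is peripheral, then $G$ splits over a subgroup $P\approx W$.
\end{prop}

\begin{proof}
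Let $\mathcal V=G/S$. The \emph{walls at} $v\in\mathcal V$ are the sets $gU$ and $gU^c$ with $g\in v$. They are walls along $gW$, and $gW\cle v$ uniformly by \eqref{eq:WS}. All walls at $v$ have the same class, and this class determines $v$. We say that a coset $u\neq v$ \emph{lies in} the wall $gU$ if it contains points of $gU$ arbitrarily far from $gW$, and likewise for $gU^c$.

\smallskip\noindent\emph{Step 1: Each coset $u\neq v$ lies in exactly one side of each wall at $v$.}
By translation it suffices to treat the wall $U$ at $v=S$. By Lemma \ref{lem:cross}, the coset $u=gS$ lies in at most one side. If it lies in neither, then $gW\cle u\cle W$, so $gU$ is a cut along $W$. Both sides of $gU$ contain arbitrarily large balls. No neighborhood of $W$ does, since $W\cle S$ and $S$ has infinite index. So $gU$ is a wall along $W$. Two-sidedness gives $g\beta=\beta$, a contradiction.

It follows from Lemma \ref{lem:cross} that if $u$ lies in $U$, then $u\subseteq U\cup N_\rho(W)$. In particular $u\cle U$.

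\smallskip\noindent\emph{Step 2: Each side of each wall contains a coset.}
If no coset lies in $U$, then $U\setminus N_\rho(W)\subseteq S$. Then $S$ contains a ball of radius $1$, so $S=G$. The same applies to $U^c$.

\smallskip
For $u,w\neq v$, write $u\sim_v w$ if $u$ and $w$ lie in the same side of every wall at $v$. This is an equivalence relation on $\mathcal V\setminus\{v\}$. We say that $v$ is \emph{between} $u$ and $w$ if $u,w\neq v$ and $u\not\sim_v w$.

\smallskip\noindent\emph{Step 3: If $v$ is between $u$ and $w$, then $u$ is not between $v$ and $w$.}
Suppose otherwise. Then there are a wall $U_1$ at $v$ along $W_1$ and a wall $U_2$ at $u$ along $W_2$ such that
\[
u\text{ lies in }U_1,\qquad v\text{ lies in }U_2,\qquad w\text{ lies in both }U_1^c\text{ and }U_2^c .
\]
Hence $W_1\cle v\cle U_2$ and $W_2\cle u\cle U_1$. Let $Y=U_1^c\cap U_2^c$.

Every point of $\partial Y$ lies in $\partial U_1\cap N_1(U_2^c)$ or in $\partial U_2\cap N_1(U_1^c)$. A point of the first set is near both $U_2$ and $U_2^c$, so it is near $W_2$ as well as $W_1$. The same holds for the second set. Thus $Y$ is a cut along $W_1$ and also along $W_2$.

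Consider points of $w\cap U_1^c$ far from $W_1$. They are far from $U_1$, hence far from $W_2$. Since $w$ lies in $U_2^c$, they belong to $Y$. Together with $Y^c\supseteq U_1\cup U_2$, this shows that $Y$ is a wall along both $W_1$ and $W_2$. By two-sidedness,
\[
\beta_{U_1}=\beta_Y=\beta_{U_2}.
\]
So $u=v$, a contradiction.

\smallskip\noindent\emph{Step 4: Only finitely many cosets are between $u$ and $w$.}
Fix a path from a point $x\in u$ to a point $y\in w$. Suppose that $u$ and $w$ lie in opposite sides of $gU$. Either $x$ or $y$ is within $\rho$ of $gW$, or $x$ and $y$ are on opposite sides. In both cases the path passes uniformly close to $gW$, and hence to $gS$. Only finitely many cosets meet a given finite set.

\smallskip\noindent\emph{Step 5: The splitting.}
Betweenness is symmetric in $u$ and $w$, and implies $u\ne w$. If $v$ is between $u$ and $w$, and $x\neq v$, then $v$ is between $u$ and $x$ or between $x$ and $w$. With Steps 3 and 4, this says that $\mathcal V$ is a discrete pretree.

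Call two cosets \emph{adjacent} if no coset is between them. Add one vertex for each maximal set of pairwise adjacent cosets, and join it to the members of that set. The result is a bipartite simplicial tree $T$ that induces the given betweenness relation on $\mathcal V$ \cite[Section 3]{Bow99}. The components of $T\setminus\{v\}$ correspond to the classes of $\sim_v$.

The group $G$ acts on $T$ without inversions and transitively on $\mathcal V$. By Step 2, some coset is between two others, so no vertex is fixed. An invariant subtree with an edge contains $\mathcal V$ and is therefore all of $T$. So the action is minimal, and $G$ splits over the stabilizer of any edge at the vertex $S$. This stabilizer is a subgroup of $S$.

\smallskip\noindent\emph{Step 6: The peripheral case.}
Suppose that $S\cle U^c$, and let $s\in S$. Then $sW\cle U^c$. So points of $U$ far from $W$ are far from $sW$, and $U\cap sU$ is a cut along $W$. By two-sidedness, either $U\cap sU\cle W$ or $U\setminus sU\cle W$. In both cases all cosets lying in $U$ lie in the same side of $sU$.

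Thus the cosets lying in $U$ form a single class of $\sim_S$. Let $e$ be the corresponding edge of $T$, let $P$ be its stabilizer, and let $U_e\subseteq G$ be the union of these cosets. Then $\partial U_e\approx P$. Since $S\cle U^c$, the sets $U_e$ and $U$ agree outside a neighborhood of $W$. So $U_e$ is a wall along $W$, and Lemma \ref{lem:nonzero} gives $W\approx\partial U_e\approx P$.
\end{proof}

If $W$ is not two-sided, intersect the sides of two inequivalent walls. At least three of the four intersections are walls, so there are three disjoint walls along $W$. In \cite{Mar}, a side is called \emph{essential} if the generator of $H^n_c(E)$ does not extend to a compactly supported coarse cocycle on that side. Such an extension would force the class to vanish, by Lemma \ref{lem:degree}. So every wall is essential, by Lemma \ref{lem:nonzero}, and the following theorem applies.

\begin{thm}\textup{\cite{Mar}}\label{thm:margolis}
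Let $G$ be of type $FP_{n+1}$ over $\mathbb F_2$, and let $W$ be a coarse $PD_n$ subspace with three disjoint essential coarse complementary components. Then $W$ is at finite Hausdorff distance from a subgroup $C$, and $G$ splits over a subgroup commensurable to a subgroup of $C$.
\end{thm}

We collect the results of this section.

\begin{thm}\label{thm:main}
Let $G$ satisfy the Standing Assumption, and let $U$ be a wall along a coarse hypersurface $W$, with region $S$.
\begin{enumerate}[label=(\alph*)]
\item If $S\neq G$, then $S$ has infinite index, and $G$ splits over a subgroup $P$ virtually contained in $S$.
\item If $U$ is peripheral, then $S\neq G$ and we can take $P\approx W$.
\item Suppose that $G$ is virtually of type $FP$. If $S=G$, then $G$ is virtually a $PD_{n+1}$ group. Otherwise $P$ has virtual cohomological dimension $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The region of a peripheral wall is not coarsely dense, so it is a proper subgroup. If $W$ is two-sided, then (a) and (b) follow from Lemma \ref{lem:cross} and Proposition \ref{prop:tree}.

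Otherwise Theorem \ref{thm:margolis} gives a splitting over a subgroup $P\cle W$. Assume that $S\neq G$. The sides of this splitting contain arbitrarily large balls, so they are walls along $W$. Lemma \ref{lem:nonzero} gives $P\approx W$. By \eqref{eq:WS}, the subgroup $P\cap S$ has finite index in $P$. This proves (a) and (b).

For (c), let $G_0$ be a finite-index subgroup of type $FP$. We use Farrell's theorem \cite{Far75}: if a group is of type $FP$ over a field, and its first non-zero cohomology with group ring coefficients contains a non-zero finite-dimensional invariant subspace, then it is a Poincar\'e duality group over that field. If $S=G$, this applies to $k\beta\subseteq H^{n+1}(G_0;kG_0)$.

If $S\neq G$, then $G_0$ splits over $P\cap G_0$. Lemma \ref{lem:dim}(b), applied to $G_0$, gives $\cd(P\cap G_0)\geq n$. This dimension is finite, so it equals that of the finite-index subgroup $P\cap G_0\cap S$. By Lemma \ref{lem:dim}(a) it is at most $n$.
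\end{proof}

\section{QI invariance}\label{sec:qi}

\subsection{Regions and peripheral walls}

\begin{thm}\label{thm:qi}
Let $G$ satisfy the Standing Assumption, and let $U$ be a wall along a coarse hypersurface $W$, with region $S\neq G$. Let $f\colon G\to H$ be a QI. Then $f(S)\approx S'$ for a subgroup $S'\le H$ of infinite index, and $H$ splits over a subgroup $P'$ virtually contained in $S'$. If $U$ is peripheral, we can take $P'\approx f(W)$.
\end{thm}

\begin{proof}
The preimage $U'$ of $U$ under a quasi-inverse of $f$ is a wall along $f(W)$. Let $S'$ be its region. By Lemmas \ref{lem:natural} and \ref{lem:mob} we have $f(S)\approx S'$. Hence $S'$ has infinite index, and $U'$ is peripheral if $U$ is. Apply Theorem \ref{thm:main} to $H$.
\end{proof}

A splitting over a virtually $PD_n$ subgroup $C$ gives a wall along $C$. To complete the proof of Theorem \ref{intro:qi}, it remains to check the algebraic criterion stated there.

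\begin{prop}\label{prop:vertex}
Suppose that $G$ splits over a virtually $PD_n$ subgroup $C$, and that a vertex group $A\geq C$ satisfies $H^n(A;kA)=0$. Then the wall of the splitting is peripheral.
\end{prop}

\begin{proof}
Let $e$ be the edge of the Bass--Serre tree stabilized by $C$, and let $a$ be its endpoint stabilized by $A$. Let $U$ be the set of $g$ such that $e$ separates $ga$ from $a$. Write $\beta_U=[\delta(U\psi)]$, where $\psi=\pi^*\varphi$ has degree $1$. We show that $S\subseteq U\cup C$.

Suppose that $g\in S$ lies outside $U\cup C$. Then $ge\neq e$ is on the same side of $e$ as $a$. Let $U_1$ be whichever of $gU$ and $gU^c$ corresponds to the side of $ge$ not containing $a$. It is disjoint from $U$, and its class is $g\beta_U=\beta_U$. So there is a finite cochain $\eta$ such that
\[
\omega=U\psi+U_1(g\psi)+\eta
\]
is a cocycle. Here $\psi$ has finite support on each neighborhood of $C$, and $g\psi$ on each neighborhood of $gC$. Every neighborhood of $A$ meets $U$ only near $C$, and meets $U_1$ only near $gC$. So $\omega$ has finite support on each neighborhood of $A$.

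The group $A$ is of type $FP_\infty$, since $G$ and $C$ are \cite[Proposition 2.13]{Bie}. Restriction of $\omega$ to $C$ therefore factors through $H^n(A;kA)=0$, and $\deg(\omega)=0$. On the other hand, $U(\omega+\psi)=U\eta$ is finite. By Lemma \ref{lem:degree},
\[
\beta_U=\deg(\omega+\psi)\,\beta_U=[\delta(U\eta)]=0 .
\]
This contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\begin{exam}
Let $M$ be a compact aspherical $(n+1)$-manifold with non-empty, aspherical, $\pi_1$-injective boundary. For each boundary component, amalgamate $\pi_1M$ along its fundamental group with an arbitrary group that contains it and satisfies the Standing Assumption. By duality, $H^j(\pi_1M;k\pi_1M)$ vanishes for $j\neq n$, and for $j=n$ it injects into the cohomology of the boundary. So the Mayer--Vietoris sequence shows that the resulting group $G$ satisfies the Standing Assumption. By Proposition \ref{prop:vertex}, every QI from $G$ to a group $H$ takes each boundary subgroup close to a subgroup over which $H$ splits. No duality is required of the attached groups, and the boundary subgroups may have only two sides.
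\end{exam}

\subsection{RACGs}

Let $L$ be a finite flag complex with vertex set $V$, and let $W_L$ be the RACG defined by its $1$-skeleton. For $T\subseteq V$, we denote the special subgroup generated by $T$ by $W_T$. We write $L-\sigma$ for the full subcomplex on the vertices outside $\sigma$.

By \cite[Theorem 8.5.1]{Dav}, the group $W_L$ satisfies the Standing Assumption if and only if $\widetilde H^{j}(L-\sigma)=0$ for all $j<n$ and all simplices $\sigma$, including the empty one. For $n=1$ this is the familiar condition that the defining graph is incomplete, connected and has no separating clique.

We compute with the cubical chains of the Davis complex $\Sigma$. The $(n+1)$-cubes at any vertex correspond to the $n$-simplices of $L$. Transferring an $n$-cocycle on $L$ to the cubes at the vertex $1$, and extending by zero, gives a finite $(n+1)$-cocycle on $\Sigma$. In this way a class $\alpha\in H^n(L)$ determines a class $\beta(\alpha)\in H_c^{n+1}(\Sigma)$.

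A finite cocycle is determined up to coboundary by its values on infinite cycles. If $\mu$ is an infinite $(n+1)$-cycle, its link $\mu_g$ at a vertex $g$ is an $n$-cycle of $L$, and
\[
\langle g\beta(\alpha),\mu\rangle=\alpha(\mu_g).
\]

\begin{prop}\label{prop:visual}
Let $0\ne\alpha\in H^n(L)$. Let $T(\alpha)$ be the set of vertices that lie on every $n$-cycle $\gamma$ with $\alpha(\gamma)=1$. Then $\Stab(\beta(\alpha))=W_{T(\alpha)}$. Consequently, for any $L$, every QI from $W_L$ to a group $H$ takes $W_{T(\alpha)}$ to within finite Hausdorff distance of a subgroup of $H$.
\end{prop}

\begin{proof}
Let $s\in T(\alpha)$ and let $\mu$ be an infinite cycle. The links $\mu_1$ and $\mu_s$ agree on simplices containing $s$, since these correspond to the cubes containing the edge $[1,s]$. So $\mu_1+\mu_s$ is a cycle avoiding $s$, and $\alpha$ vanishes on it. Hence $s$ fixes $\beta(\alpha)$.

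If $g\notin W_{T(\alpha)}$, then $g\notin W_{V\setminus\{s\}}$ for some $s\notin T(\alpha)$. Choose a cycle $\gamma$ avoiding $s$ with $\alpha(\gamma)=1$. Let $\mu$ be the sum of all cubes with vertices in $W_{V\setminus\{s\}}$ whose type is a simplex of $\gamma$. This is a cycle, with $\mu_1=\gamma$ and $\mu_g=0$. So $g$ does not fix $\beta(\alpha)$.

The last assertion follows from Lemma \ref{lem:mob}.
\end{proof}

\begin{thm}\label{thm:racg}
Let $W_L$ satisfy the Standing Assumption. Let $L=L_1\cup L_2$ be a union of proper full subcomplexes whose intersection $\Lambda$ is an $(n-1)$-sphere. Let $T_i$ be the set of vertices $s$ of $L_i\setminus\Lambda$ such that the fundamental cycle of $\Lambda$ does not bound in $L_i-s$.

Then the region of the splitting $W_L=W_{L_1}*_{W_\Lambda}W_{L_2}$ is generated by $T_1$, $T_2$ and the vertices of $\Lambda$. If $T_1$ or $T_2$ is empty, then every QI from $W_L$ to a group $H$ takes $W_\Lambda$ to within finite Hausdorff distance of a subgroup over which $H$ splits.
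\end{thm}

\begin{proof}
The group $W_\Lambda$ is virtually $PD_n$. Take $E$ to be the chain complex of $\Sigma_\Lambda\subseteq\Sigma$, and let $\pi$ be induced by the nearest point retraction. Let $\varphi$ be the indicator of an $n$-cube $Q$ of $\Sigma_\Lambda$ at $1$, of type $\tau$. Put $\psi=\pi^*\varphi$.

The splitting divides the cubes not contained in $\Sigma_\Lambda$ into two sides. Let $\mathcal U$ be the side of $L_1$. Up to a finite cochain, $U\psi$ is the restriction $\mathcal U\psi$ of $\psi$ to these cubes. Since $\delta\psi=0$, the cocycle $\delta(\mathcal U\psi)$ is the indicator of the $(n+1)$-cubes of $\mathcal U$ that have $Q$ as a face. So $\beta_U=\beta(\alpha)$, where $\alpha$ counts the $n$-simplices of $L_1$ that have $\tau$ as a face. In particular $\alpha\neq0$, by Lemma \ref{lem:nonzero}.

An $n$-cycle of $L$ is uniquely a sum $\gamma_1+\gamma_2$ with $\gamma_i$ in $L_i$. The chain $\partial\gamma_1=\partial\gamma_2$ is either zero or the fundamental cycle of $\Lambda$, and $\alpha$ takes the value $1$ exactly in the second case. Thus $T(\alpha)$ consists of $T_1$, $T_2$ and the vertices of $\Lambda$. Proposition \ref{prop:visual} identifies the region.

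If $T_1$ is empty, the region is contained in $W_{L_2}$, so the wall is peripheral. The same holds with the indices exchanged. Now apply Theorem \ref{thm:qi}.
\end{proof}

\begin{exam}
For $n=1$, the sphere $\Lambda$ is a cut pair $\{a,b\}$, and $T_i$ consists of the vertices that separate $a$ from $b$ in $L_i$. If both $T_1$ and $T_2$ are non-empty, a vertex from each gives a cut pair crossing $\{a,b\}$. So the criterion extends the distinction between crossed and uncrossed cut pairs used in \cite{DT,Edl}. For $n=2$, the sphere $\Lambda$ is a separating induced cycle of length at least four, and $W_\Lambda$ is virtually a closed surface group.
\end{exam}

\section{Two-ended splittings without finite presentation}\label{sec:fg}

In this section $G$ is any finitely generated group, and $K$ is any field. Cochains are $K$-valued $1$-cochains on the Cayley graph. A \emph{quasi-line} is the image of a coarse embedding $\ell\colon\Z\to G$. Surface groups include $\Z^2$.

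\subsection{One-endedness at finite scale}

For a cochain $c$, let $\delta_mc$ be the function that records the sum of $c$ along each based loop of length at most $m$. We call $c$ an \emph{$m$-cocycle} if $\delta_mc=0$. A cochain is a coboundary exactly when it is an $m$-cocycle for all $m$.

\begin{defin}\label{def:scale}
An infinite group is \emph{one-ended at scale $m$} over $K$ if every finite $m$-cocycle is the coboundary of a finitely supported function. It is \emph{one-ended at finite scale} if this holds for some $m$ and some $K$.
\end{defin}

Such a group is one-ended, and the condition persists when $m$ increases. It clearly holds for one-ended finitely presented groups.

\begin{lem}\label{lem:scale}
\begin{enumerate}[label=(\alph*)]
\item Being one-ended at finite scale is a QI-invariant.
\item If $G$ is one-ended and $KG$ embeds in an Artinian ring, then $G$ is one-ended at finite scale.
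\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $G$ be one-ended at scale $m$, and extend a QI $f\colon G\to H$ by sending edges to paths of bounded length. For large $m'$, a finite $m'$-cocycle $c$ on $H$ pulls back to a finite $m$-cocycle on $G$. So $c$ vanishes on the image of every loop of $G$. Every loop of $H$ is homologous to such an image modulo loops of bounded length. Hence, for large $m'$, the cochain $c$ is a coboundary. As $H$ is one-ended, it has a finitely supported primitive.

(b) The finite cochains form a module $(KG)^d$. Vanishing on all translates of a given loop is a linear equation with coefficients in $KG$. If $R\supseteq KG$ is Artinian, the solution sets in $R^d$ of these equations satisfy the descending chain condition. So finitely many of the equations imply the others. Thus, for large $m$, every finite $m$-cocycle is a coboundary, and we conclude as in (a).
\end{proof}

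\begin{exam}
A finitely generated linear group in characteristic zero embeds in $GL_d(\Z_p)$ for some $p$ \cite{Cas}. So it has a finite-index subgroup contained in a uniform pro-$p$ group. The completed group algebra of a uniform group over $\mathbb F_p$ is a Noetherian domain \cite[Chapter 7]{DDMS}, and so embeds in a division ring. Hence $\mathbb F_pG$ embeds in a matrix ring over a division ring, and Lemma \ref{lem:scale}(b) applies. This covers all finitely generated subgroups of Coxeter groups and of right-angled Artin groups.

If $G$ is torsion-free and satisfies the strong Atiyah conjecture over $\mathbb Q$, then $\mathbb QG$ embeds in a division ring \cite{Lin}. This covers all locally indicable groups \cite{JL}.
\end{exam}

\subsection{The class of a quasi-line}

Let $\mathcal L_m$ be the free $KG$-module of finitely supported functions on based loops of length at most $m$. Let $M_m$ be its quotient by the elements $\delta_ma$ with $a$ finite. If $\delta_mc$ has finite support, we write $[c]_m$ for its class in $M_m$.

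A sum $c=\sum_{i\in\Z}c_i$ \emph{runs along} a quasi-line $\ell$ if each $c_i$ is supported uniformly near $\ell(i)$. We then write $c_{\geq i}=\sum_{j\ge i}c_j$. If $c$ is an $m$-cocycle, then $\delta_mc_{\geq i}=-\delta_mc_{<i}$ is supported uniformly near $\ell(i)$.

\begin{lem}\label{lem:half}
If $c$ runs along $\ell$, and $c=\delta u$ for a function $u$ supported near $\ell$, then $[c_{\ge0}]_m=0$ for all $m$.
\end{lem}

\begin{proof}
Write $u=\sum u_i$ with $u_i$ supported uniformly near $\ell(i)$. The cochain $c_{\geq0}-\delta u_{\geq0}=\delta u_{<0}-c_{<0}$ is supported near both halves of $\ell$, so it is finite.
\end{proof}

Now let $G$ be one-ended at scale $m$, and let $U$ be a wall along a quasi-line $\ell$. Assign each edge in the support of $z=\delta1_U$ to a nearest point of $\ell$. This writes $z=\sum z_i$ as a sum running along $\ell$. Put $c=z_{\geq0}$, and for $m'\geq m$ put
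\[
S_{m'}=\Stab([c]_{m'}).
\]
These subgroups decrease as $m'$ grows. For fixed $m'$, the functions $\delta_{m'}z_{\geq i}$ all represent $[c]_{m'}$. They are supported uniformly near $\ell(i)$ and take values in a fixed finite set. So the translates $\ell(i)^{-1}\delta_{m'}z_{\geq i}$ form a finite set, and as in Lemma \ref{lem:mob} we get
\begin{equation}\label{eq:lS}
\ell(\Z)\cle S_{m'}.
\end{equation}

\begin{lem}\label{lem:nonzero1}
The class $[c]_m$ is non-zero.
\end{lem}

\begin{proof}
Otherwise $\delta_mz_{\geq i}=\delta_ma_i$ for finite cochains $a_i$. We can choose them so that the translates $\ell(i)^{-1}a_i$ form a finite set. The cochains $z_i-a_i+a_{i+1}$ are finite $m$-cocycles, and there are finitely many up to translation by $\ell(i)^{-1}$. So they equal $\delta u_i$, with $u_i$ supported uniformly near $\ell(i)$. Summing gives $z=\delta\sum u_i$. Then $1_U$ is constant away from $\ell$, a contradiction.
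\end{proof}

For $s\in S_m$, choose a finite cochain $a_s$ such that $c-sc-a_s$ is an $m$-cocycle. It is unique up to a coboundary.

\begin{prop}\label{prop:vfree}
Every finitely generated subgroup $A\le S_m$ of infinite index in $G$ is virtually free.
\end{prop}

\begin{proof}
Let $Y$ be a Cayley graph of $A$. Assign the cochain $D(e)=ga_t$ to the edge $e=(g,gt)$, and extend $D$ additively to paths. If $\gamma$ is a loop, then $D(\gamma)$ is a finite $m$-cocycle. If $\gamma$ is a geodesic ray from $g$, then $\delta_mD(\gamma)=\delta_m(gc)$, by telescoping.

Choose $r$ such that all $D(e)$ are supported in $N_r(A)$. The complement of $N_r(A)$ has finitely many $A$-orbits of components. Since $A$ has infinite index, some component is infinite. Let $Z$ be the union of the infinite components. The complement of $Z$ consists of finitely many $A$-orbits, so $Z$ is coarsely dense in $G$.

A \emph{test path} is a path in the Cayley graph of $G$ that is closed or has both endpoints in $Z$. If $\gamma$ is a loop in $Y$, then $D(\gamma)$ is the coboundary of a finitely supported function. This function is constant on each component of $Z$, so it vanishes on $Z$. Hence $D(\gamma)$ sums to zero along every test path $\eta$. It follows that $e\mapsto D(e)(\eta)$ is a finite cochain on $Y$ that vanishes on loops. Write it as $\delta v_\eta$.

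Let $\lambda$ be a bi-infinite geodesic in $Y$. It is a quasi-line in $G$. Suppose that $D(\lambda)$ sums to zero along all test paths. Then $D(\lambda)=\delta u$ for a function $u$ that vanishes on $Z$. As $Z$ is coarsely dense, $u$ is supported near $\lambda$. Lemma \ref{lem:half} then gives $[c]_m=0$, contradicting Lemma \ref{lem:nonzero1}. So some $v_\eta$ takes different values at the two ends of $\lambda$.

Suppose that $\lambda(0)=1$, and that $\delta v_\eta$ is supported in $B(1,R)$. Consider any geodesic segment that agrees with $\lambda$ on $[-R-1,R+1]$. The function $v_\eta$ takes different values at its endpoints, so $B(1,R)$ separates them. The space of bi-infinite geodesics through $1$ is compact. Hence there is $R_0$ such that the endpoints of any geodesic segment in $Y$ are separated by the $R_0$-ball about any of its vertices at distance more than $R_0$ from both endpoints. By Manning's bottleneck criterion \cite{Man}, the graph $Y$ is quasi-isometric to a tree. So $A$ is virtually free.
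\end{proof}

So far we have only used loops of length at most $m$. The next lemma controls all the remaining relations.

\begin{lem}\label{lem:derivation}
For each $m'\geq m$, the group $S_m$ acts on a tree with finite edge stabilizers in which $S_{m'}$ is a vertex stabilizer.
\end{lem}

\begin{proof}
Put $d(s)=\delta_{m'}(c-sc-a_s)\in\mathcal L_{m'}$. This does not depend on the choice of $a_s$. Since we may take $a_{st}=a_s+sa_t$, the map $d$ is a derivation. Its kernel is $S_{m'}$.

The group $S_m$ acts freely on based loops. So $d$ becomes inner in the module of all functions on loops of length at most $m'$: there is a function $v$ with $d(s)=sv-v$ for all $s$. By the Almost Stability Theorem \cite[Theorem III.8.5]{DD}, the functions that agree with $v$ off a finite set are the vertices of an $S_m$-tree with finite edge stabilizers. The stabilizer of $v$ is $\ker d$.
\end{proof}

\begin{prop}\label{prop:periodic}
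Suppose that some $S_{m'}$ has infinite index in $G$, or that $G$ is not a torsion group. Then $G$ splits over a two-ended subgroup or is virtually a surface group.
\end{prop}

\begin{proof}
We first find an element $h$ of infinite order that lies in every $S_{m'}$.

Suppose that some $S_{m'}$ has infinite index. After increasing $m$, we may assume that $S_m$ does. By \eqref{eq:lS} we can write $\ell(i)=s_ig_i$, with $s_i\in S_m$ and $g_i$ in a finite set. The elements $s_i^{-1}s_{i+1}$ form a finite set, so $\ell$ lies near a finitely generated subgroup of $S_m$. By Proposition \ref{prop:vfree}, it lies near a finitely generated free subgroup $A\le S_m$. Each $A\cap S_{m'}$ is infinite by \eqref{eq:lS}, and is a free factor of $A$ by Lemma \ref{lem:derivation}. A descending chain of free factors of $A$ stabilizes. So their intersection is non-trivial, which gives $h$.

Suppose instead that all $S_{m'}$ have finite index. Then $S_m$ is one-ended, so it fixes a vertex of the tree in Lemma \ref{lem:derivation}. All other vertices have finite stabilizers. Hence $S_{m'}=S_m$ for all $m'$. In this case $G$ is not a torsion group, so we can choose $h\in S_m$ of infinite order.

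Now $c-hc-a_h$ vanishes on all loops. The sum $w=\sum_{j\in\Z}h^ja_h$ runs along the quasi-line $\langle h\rangle$. Each $\delta_{m'}c$ has finite support, so telescoping shows that $w$ vanishes on all loops and that $[w_{\geq0}]_m=[c]_m$. Write $w=\delta u$. By Lemmas \ref{lem:half} and \ref{lem:nonzero1}, the function $u$ is not constant outside any neighborhood of $\langle h\rangle$.

Choose $r$ such that $w$ is supported in $N_r(\langle h\rangle)$. The complement of this neighborhood has finitely many $\langle h\rangle$-orbits of components, and $u$ is constant on each component. So at least two components contain points arbitrarily far from $\langle h\rangle$. Each has infinite boundary, because $G$ is one-ended, and so each is preserved by a non-trivial power of $h$. Thus $e(G,\langle h^N\rangle)\geq2$ for some $N\geq 1$.

We conclude with the rank one case of the algebraic torus theorem of Dunwoody and Swenson \cite{DS}: a one-ended finitely generated group with a two-ended subgroup $J$ satisfying $e(G,J)\geq2$ splits over a two-ended subgroup or is virtually a surface group.
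\end{proof}

\begin{thm}\label{thm:fg}
Let $G$ be one-ended at finite scale and not virtually a surface group.
\begin{enumerate}[label=(\alph*)]
\item If $G$ is not a torsion group, then it splits over a two-ended subgroup if and only if a quasi-line coarsely separates it.
\item If $G$ splits over a two-ended subgroup, then so does every group $H$ quasi-isometric to $G$.
\end{enumerate}
\end{thm}

\begin{proof}
A splitting over a two-ended subgroup gives a wall along a quasi-line. So (a) follows from Proposition \ref{prop:periodic}.

For (b), let $f\colon G\to H$ be a QI with quasi-inverse $\bar f$. The group $H$ is one-ended at finite scale by Lemma \ref{lem:scale}. It is not virtually a surface group, by the QI rigidity of surface groups. It has a wall $U'$ along a quasi-line, with associated cochain $c'$ and subgroups $S'_{m'}$. If some $S'_{m'}$ has infinite index, then $H$ splits by Proposition \ref{prop:periodic}.

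Suppose that all $S'_{m'}$ have finite index. Let $G$ be one-ended at scale $m$, and define $c$ and $S_m$ from the wall $f^{-1}(U')$. The pull-back $f^*c'$ differs from $c$ by a finite cochain. Choose $m'$ so large that loops of length at most $m$ map to loops of length at most $m'$. For $s\in S'_{m'}$, the function $\delta_mf^*(sc')$ then represents $[c]_m$. It is supported uniformly near $\bar f(s)$ and takes values in a fixed finite set. As for \eqref{eq:lS}, we get $\bar f(S'_{m'})\cle S_m$. So $S_m$ has finite index in $G$.

The vertex groups of the given splitting of $G$ are finitely generated and have infinite index. By Proposition \ref{prop:vfree}, they are virtually free. Hence $G$ is finitely presented, and so is $H$. In this case the result is Papasoglu's theorem \cite{Pap05}.
\end{proof}

\begin{rem}
Part (a) does not use \cite{Pap05}. It therefore gives a short proof of Papasoglu's characterization for finitely presented groups that contain an element of infinite order. It also shows that a torsion-free finitely generated group for which that characterization fails would be a counterexample to the strong Atiyah conjecture over $\mathbb Q$.
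\end{rem}

\begin{thebibliography}{99}\small

\bibitem{Alo} J.~M. Alonso, Finiteness conditions on groups and quasi-isometries, \emph{J. Pure Appl. Algebra} 95 (1994).

\bibitem{BGT} O.~Bensaid, A.~Genevois and R.~Tessera, Coarse separation and splittings in right-angled Artin groups I: applications to coarse embeddings, arXiv:2603.24706.

\bibitem{Bie} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, 1981.

\bibitem{Bow98} B.~H. Bowditch, Cut points and canonical splittings of hyperbolic groups, \emph{Acta Math.} 180 (1998).

\bibitem{Bow99} B.~H. Bowditch, Treelike structures arising from continua and convergence groups, \emph{Mem. Amer. Math. Soc.} 139 (1999).

\bibitem{Bow04} B.~H. Bowditch, Planar groups and the Seifert conjecture, \emph{J. Reine Angew. Math.} 576 (2004).

\bibitem{CM} C.~H. Cashen and A.~Martin, Quasi-isometries between groups with two-ended splittings, \emph{Math. Proc. Cambridge Philos. Soc.} 162 (2017).

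\bibitem{Cas} J.~W.~S. Cassels, An embedding theorem for fields, \emph{Bull. Austral. Math. Soc.} 14 (1976).

\bibitem{DT} P.~Dani and A.~Thomas, Bowditch's JSJ tree and the quasi-isometry classification of certain Coxeter groups, \emph{J. Topol.} 10 (2017).

\bibitem{Dav} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DD} W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{DS} M.~J. Dunwoody and E.~L. Swenson, The algebraic torus theorem, \emph{Invent. Math.} 140 (2000).

\bibitem{Edl} A.~Edletzberger, Quasi-isometries for certain right-angled Coxeter groups, \emph{Groups Geom. Dyn.} 18 (2024).

\bibitem{Far74} F.~T. Farrell, The second cohomology group of $G$ with $\Z_2G$ coefficients, \emph{Topology} 13 (1974).

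\bibitem{Far75} F.~T. Farrell, Poincar\'e duality and groups of type (FP), \emph{Comment. Math. Helv.} 50 (1975).

\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, The strong Atiyah and L\"uck approximation conjectures for one-relator groups, \emph{Math. Ann.} 376 (2020).

\bibitem{KK} M.~Kapovich and B.~Kleiner, Coarse Alexander duality and duality groups, \emph{J. Differential Geom.} 69 (2005).

\bibitem{KL} M.~Kapovich and B.~Leeb, Quasi-isometries preserve the geometric decomposition of Haken manifolds, \emph{Invent. Math.} 128 (1997).

\bibitem{Lin} P.~A. Linnell, Division rings and group von Neumann algebras, \emph{Forum Math.} 5 (1993).

\bibitem{Man} J.~F. Manning, Geometry of pseudocharacters, \emph{Geom. Topol.} 9 (2005).

\bibitem{Mar} A.~J. Margolis, Quasi-isometry invariance of group splittings over coarse Poincar\'e duality groups, \emph{Proc. Lond. Math. Soc.} 116 (2018).

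\bibitem{MSW} L.~Mosher, M.~Sageev and K.~Whyte, Quasi-actions on trees II: Finite depth Bass--Serre trees, \emph{Mem. Amer. Math. Soc.} 214 (2011).

\bibitem{Mu} Z.~Mu, Linear connectivity of boundaries of right-angled Coxeter groups, arXiv:2611.23692.

\bibitem{Pap05} P.~Papasoglu, Quasi-isometry invariance of group splittings, \emph{Ann. of Math.} 161 (2005).

\bibitem{Pap07} P.~Papasoglu, Group splittings and asymptotic topology, \emph{J. Reine Angew. Math.} 602 (2007).

\bibitem{Pap12} P.~Papasoglu, Splittings and the asymptotic topology of the lamplighter group, \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{Sta} J.~Stallings, \emph{Group theory and three-dimensional manifolds}, Yale University Press, 1971.

\end{thebibliography}

\end{document}
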